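\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\name}[1]{\underset{\sim}{#1}}
\newcommand{\can}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\rng}{{\rm rng}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\stnd}{{\rm stnd}}
\newcommand{\vare}{\varepsilon}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\kH}{k_{\bbH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
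\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\begin{document}

\title[Overlapping translations: a short proof]{Borel sets without
  perfectly many overlapping translations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Ros{\l}anowski and Shelah proved that, for a perfect Abelian Polish group
  $\bbH$, $\alpha<\omega_1$ and $4\leq k<\omega$, there is a ccc extension
  in which some $\Sigma^0_2$ subset of $\bbH$ has $\aleph_\alpha$ pairwise
  $k$--overlapping translations and no perfect set of them. We give a short,
  self-contained proof of the full form of their theorem. We show in ZFC
  that any $\sigma$--compact graph can be coded by the overlaps of
  translations of a $\sigma$--compact subset of $\bbH$, and we force a large
  clique into an explicit graph without perfect cliques. One forcing notion
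  serves all groups, and one set serves all $k$.
\end{abstract}

\maketitle

\section{Introduction}
Shelah \cite{Sh522} determined for which cardinals $\lambda$ a ccc forcing
can produce a Borel subset of the plane that includes a square $X\times X$
with $|X|=\lambda$, while including no square with $X$ perfect. The relevant
condition is that ${\rm NPr}^\vare(\lambda)$ holds for some
$\vare<\omega_1$ (see Definition \ref{rank}). It is satisfied by every
$\aleph_\alpha$ with $\alpha<\omega_1$.

The same question may be asked about plane sets which come from a group. For
a subset $B$ of an Abelian Polish group $(\bbH,+)$ put
\[\stnd_k(B)=\big\{(x,y)\in\bbH\times\bbH: |(B+x)\cap(B+y)|\geq k\big\}.\]
When $X\times X\subseteq\stnd_k(B)$, the translations of $B$ by members of
$X$ are called {\em pairwise $k$--overlapping}. In the Cantor group, Borel
sets having many such translations but no perfect set of them were obtained
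by Ros{\l}anowski and Rykov \cite{RoRy} and by Ros{\l}anowski and Shelah
\cite{RoSh1,RoSh2,RoSh4}. For arbitrary perfect Abelian Polish groups,
Ros{\l}anowski and Shelah proved the following \cite[Theorems 5.13, 6.15 and
Conclusion 7.1]{RoSh3}.
\begin{quotation}
  {\em Let $\lambda$ be uncountable, $\vare<\omega_1$, and assume ${\rm
      NPr}^\vare(\lambda)$. Let $k\geq 2$ if the elements of order larger
    than $2$ are dense in $\bbH$, and let $k\geq 4$ be even otherwise. Then
    a ccc forcing notion of size $\lambda$ adds a $\Sigma^0_2$ set
    $B\subseteq\bbH$ with $\lambda$ pairwise $k$--overlapping translations
    and no perfect set of them. If $\lambda=\lambda^{\aleph_0}\leq\mu=
    \mu^{\aleph_0}$, then a further ccc extension also satisfies
    ``$2^{\aleph_0}=\mu$ and $B$ does not have $\lambda^+$ such
    translations''.}
\end{quotation}
In their proof, the only one we know of, the conditions are finite
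approximations to $B$. Every condition has to control both the rank and the
algebraic relations among finitely many open subsets of $\bbH$. This calls
for a Ramsey theoretic analysis of difference sets, long case distinctions,
and a second forcing notion for groups of exponent 2.

The proof given here keeps the group out of the forcing. It has two
independent parts.
\begin{enumerate}
\item[$(\clubsuit)_1$] Every $\sigma$--compact graph $E$ can be coded by a
  $\sigma$--compact set $B\subseteq\bbH$, so that large families of
  overlapping translations of $B$ correspond to large cliques of $E$. The
  coding takes place inside one independent Cantor set, so it is verified
  by comparing coefficients.
\item[$(\clubsuit)_2$] There is a $\sigma$--compact graph without perfect
  cliques to which a ccc forcing adds a clique of size $\lambda$. We define
  the graph directly from a list of finite partial isomorphisms. The rank
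  inequality is used only once, in a Baire category argument, and plays no
  role in the proof of the ccc.
\end{enumerate}
The outcome is somewhat stronger than the statement above. The set $B$ is
$\sigma$--compact, its $\lambda$ translations have pairwise infinite
intersections, and it works for all $k\geq 2$ (respectively, all $k\geq 3$)
simultaneously.

Several ingredients are borrowed. The rank is due to Shelah \cite{Sh522},
and our markings are a compressed form of the ranks with witnesses used in
\cite{RoSh2,RoSh3}. As a statement, $(\clubsuit)_2$ is known: Shelah
\cite{Sh522} added the graph and the clique together, and Kubi\'s and Shelah
\cite{KuSh} built the graph first and forced the clique afterwards. The
latter order was followed for translations in the Cantor group in
\cite{RoSh2}. The idea of forming $B$ from sums of a vertex and an
independent witness for an edge comes from the generic sets of \cite[Section
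5]{RoSh3}. What we believe to be new is the reduction $(\clubsuit)_1$, in
which the witnesses are continuous functions of the edge, and the particular
graph and forcing used for $(\clubsuit)_2$. No result of those papers is
used in our proofs. We rely only on Mycielski's theorem (Theorem \ref{myc})
and on textbook facts from \cite{Je,Ke}.

In the second section we extract from the rank the one property that we
need. The third section establishes $(\clubsuit)_1$. The graph is defined in
the fourth section, and the fifth contains the forcing and the main theorem.
In the last section we control the continuum, extend the main result of
\cite{RoSh4} to all perfect Abelian Polish groups, and ask two questions.
\bigskip

\noindent{\bf Notation}:\qquad As in \cite{RoSh3}, $p\leq q$ means that $q$
is the {\em stronger\/} condition, and names carry a tilde below.
\begin{enumerate}
\item Perfect sets are non-empty. A {\em Cantor set\/} is a homeomorphic
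  copy of $\can$.
\item A {\em graph\/} on $\baire$ is a symmetric irreflexive set
  $E\subseteq\baire\times\baire$. Its {\em edges\/} are the pairs $\{x,y\}$
  with $(x,y)\in E$. A {\em clique\/} is a set all of whose two-element
  subsets are edges.
\item $\bbH$ is always a perfect Abelian Polish group. We put $\kH=2$ if the
  elements of order larger than 2 are dense in $\bbH$, and $\kH=3$
  otherwise.
\item In a forcing extension, a group $\bbH$ from the ground model is
  reinterpreted as usual. It remains a perfect Abelian Polish group, and
  $\kH$ is unchanged, since density of the open set $\{a:2a\neq 0\}$ can be
  tested on a countable dense set.
\end{enumerate}

\section{Splitting rank and markings}
We begin with the rank of \cite[Section 1]{Sh522}, in the form used in
\cite[Section 2]{RoSh3}.

\begin{definition}
\label{rank}
Let $\bbM$ be a model in a countable vocabulary whose universe is a cardinal
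$\lambda$. A {\em test\/} for $w=\{\alpha_0<\ldots<\alpha_n\}\subseteq
\lambda$ is a pair $(\theta,i)$, where $i\leq n$ and $\theta$ is a
quantifier free formula such that $\bbM\models\theta[\alpha_0,\ldots,
\alpha_n]$. The {\em solution set\/} of this test is
\[\big\{\alpha<\lambda:\bbM\models\theta[\alpha_0,\ldots,\alpha_{i-1},
  \alpha,\alpha_{i+1},\ldots,\alpha_n]\big\}.\]
The rank $\rk(w)$, which is $-1$, an ordinal or $\infty$, is determined by
these rules.
\begin{enumerate}
\item[(a)] $\rk(w)\geq 0$ iff all tests for $w$ have uncountable solution
  sets.
\item[(b)] $\rk(w)\geq\delta+1$ iff the solution set of every test for $w$
  contains some $\alpha\notin w$ with $\rk(w\cup\{\alpha\})\geq\delta$.
\item[(c)] For limit $\delta$, $\rk(w)\geq\delta$ iff $\rk(w)\geq\gamma$ for
  all $\gamma<\delta$.
\end{enumerate}
${\rm NPr}^\vare(\lambda)$ says that, for some such $\bbM$, every finite
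non-empty $w\subseteq\lambda$ satisfies $1+\rk(w)\leq\vare$.
\end{definition}

\begin{definition}
\label{marking}
Suppose that to each finite non-empty subset $w$ of a set $S$ we have
assigned an ordinal $\bt(w)$, below a fixed countable bound, and a point
$\bd(w)\in w$. Call $v$ and $w$ {\em twins\/} if
\[v\neq w,\quad \bt(v)=\bt(w)\quad\mbox{ and }\quad v\setminus\{\bd(v)\}=
  w\setminus\{\bd(w)\}.\]
The pair $(\bt,\bd)$ is a {\em marking of $S$\/} if
\begin{enumerate}
\item[$(\circledast)$] $\bt(v\cup w)<\bt(w)$ whenever $v$ and $w$ are twins.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{getmark}
If $\vare<\omega_1$ and ${\rm NPr}^\vare(\lambda)$, then $\lambda$ has a
marking.
\end{lemma}

\begin{proof}
Let $\bbM$ witness ${\rm NPr}^\vare(\lambda)$. For each
$w=\{\alpha_0<\ldots<\alpha_n\}$ choose a test $(\theta_w,i_w)$, with
solution set $S_w$, so that
\begin{itemize}
\item if $\rk(w)=-1$, then $S_w$ is countable, and
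\item if $\rk(w)\geq 0$, then $\rk(w\cup\{\alpha\})<\rk(w)$ for all
  $\alpha\in S_w\setminus w$.
\end{itemize}
Put $\bd(w)=\alpha_{i_w}\in S_w$. Fix an injection into $\omega$ for every
countable subset of $\lambda$. If $\rk(w)=-1$, let $j_w$ be the image of
$\bd(w)$ under the injection fixed for $S_w$; otherwise let $j_w=0$. Number
all triples $(\theta,i,j)$ by distinct integers $\#(\theta,i,j)<\omega$ and
set
\[\bt(w)=\omega\cdot\big(1+\rk(w)\big)+\#(\theta_w,i_w,j_w)<\omega\cdot
  (\vare+1).\]

Let $v,w$ be twins. They have the same rank and the same triple
$(\theta,i,j)$, and their increasing enumerations differ exactly at the
place $i$. Hence $S_v=S_w$ and $\bd(v)\in S_w\setminus w$. The common rank
is not $-1$, as then $j_v=j_w$ would give $\bd(v)=\bd(w)$. So
$\rk(v\cup w)=\rk(w\cup\{\bd(v)\})<\rk(w)$, and therefore $\bt(v\cup
w)<\bt(w)$.
\end{proof}

For the cardinals $\aleph_\alpha$ one may bypass the rank, by applying
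Shelah's stepping up argument directly to markings.

\begin{proposition}
\label{alephs}
If $\alpha<\omega_1$, then $\aleph_\alpha$ has a marking.
\end{proposition}

\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ take $\bt$ one-to-one, so that
there are no twins. Let $\alpha>0$. Markings pass to subsets and along
bijections, and there are countably many cardinals below $\aleph_\alpha$.
Thus for some $\zeta<\omega_1$ every ordinal $\gamma<\aleph_\alpha$ has a
marking $(\bt_\gamma,\bd_\gamma)$ with $\bt_\gamma<\zeta$. Put
$\bt(\{\gamma\})=\zeta$ and $\bd(\{\gamma\})=\gamma$. If $|w|\geq 2$ and
$\gamma=\max(w)$, put $\bt(w)=\bt_\gamma(w\cap\gamma)$ and
$\bd(w)=\bd_\gamma(w\cap\gamma)$. Then $(\circledast)$ is clear for
singletons. Larger twins $v,w$ have the same maximum $\gamma$, and
$v\cap\gamma$, $w\cap\gamma$ are twins for $(\bt_\gamma,\bd_\gamma)$, so
$(\circledast)$ holds for them too.
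\end{proof}

\section{Independent sets and differences}

\begin{theorem}[Mycielski \cite{My}; see {\cite[Theorem 19.1]{Ke}}]
\label{myc}
Let $Z$ be a perfect Polish space and let $R_j\subseteq Z^{n_j}$ be meager
(for $j<\omega$). Then there is a Cantor set $C\subseteq Z$ such that no
tuple of pairwise distinct elements of $C$ belongs to any $R_j$.
\end{theorem}

The next lemma is a routine consequence. For locally compact groups, results
of this kind are classical; see Rudin \cite[Chapter 5]{Ru}.

\begin{lemma}
\label{free}
There are $N\in\omega\setminus\{1\}$ and a Cantor set $C\subseteq\bbH$ such
that for all pairwise distinct $c_0,\ldots,c_{n-1}\in C$ and all integers
$m_0,\ldots,m_{n-1}$,
\[m_0c_0+\ldots+m_{n-1}c_{n-1}=0\quad\Leftrightarrow\quad m_0,\ldots,
  m_{n-1}\in N\bbZ.\]
Moreover, $N=2$ if and only if $\kH=3$.
\end{lemma}

\begin{proof}
For $m\in\bbZ$ consider the closed subgroup $H_m=\{a\in\bbH:ma=0\}$. Recall
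that a subgroup with non-empty interior is open. Since $H_{m-m'}\supseteq
H_m\cap H_{m'}$, the set $\{m\in\bbZ:H_m\mbox{ is open}\}$ is a subgroup of
$\bbZ$, say $N\bbZ$ with $N\geq 0$. As $\bbH$ is perfect, $N\neq 1$. So
$N=2$ iff $H_2$ has non-empty interior, that is, iff $\kH=3$.

The group $H_N$ is clopen in $\bbH$, hence it is a perfect Polish space. For
integers $m_0,\ldots,m_{n-1}$, the set $\{\bar{a}\in (H_N)^n:\sum_i
m_ia_i=0\}$ is a closed subgroup of $(H_N)^n$. If it is open, then each
$H_{m_i}$ is a neighborhood of $0$, so each $m_i$ is in $N\bbZ$. In all
other cases it is nowhere dense. Apply Theorem \ref{myc} to $H_N$ and these
countably many nowhere dense sets.
\end{proof}

\begin{theorem}
\label{coding}
Let $E$ be a $\sigma$--compact graph on $\baire$. Then there are a
$\sigma$--compact set $B\subseteq\bbH$ and a continuous injection
$\varphi:\baire\longrightarrow\bbH$ with the following properties.
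\begin{enumerate}
\item If $(x,y)\in E$, then $(B+\varphi(x))\cap(B+\varphi(y))$ is infinite.
\item If $X\subseteq\bbH$ is uncountable and $X\times X\subseteq
  \stnd_{\kH}(B)$, then $E$ has a clique $Y$ of cardinality $|X|$. If $X$ is
  closed, then $Y$ may be taken closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N,C$ be as in Lemma \ref{free}. Every element of the group generated by
$C$ is a unique linear combination of members of $C$ with coefficients in
$\bbZ/N\bbZ$. Its {\em support\/} is the set of those members whose
coefficient is not zero. For distinct $c,c'\in C$ the support of $c-c'$ is
$\{c,c'\}$. If $N\neq 2$, then the coefficients $1$ and $-1$ also tell $c$
from $c'$. Hence
\begin{enumerate}
\item[$(\odot)$] a non-zero element equals $c-c'$ for fewer than $\kH$ pairs
  $(c,c')\in C\times C$.
\end{enumerate}

Each zero-dimensional Polish space embeds into $C$, so there are continuous
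injections
\[\varphi:\baire\longrightarrow C\quad\mbox{ and }\quad\psi:\baire\times
  \baire\times\omega\longrightarrow C\]
with disjoint ranges $A$ and $T$, respectively. An element of the group
generated by $A\cup T$ splits uniquely into its {\em $A$--part\/} and its
{\em $T$--part}. For an edge $e=\{x,y\}$ of $E$ let
\[A_e=\{\varphi(x),\varphi(y)\},\quad T_e=\{\psi(x,y,i),\psi(y,x,i):
  i<\omega\},\quad B_e=A_e+T_e.\]
Note that the sets $T_e$ are pairwise disjoint. Define
\[B=\bigcup\{B_e: e\mbox{ is an edge of }E\}.\]
This is a union of two continuous images of $E\times\omega$, so it is
$\sigma$--compact.
\medskip

\noindent (1)\quad If $e=\{x,y\}$ is an edge, then the infinite set
$\varphi(x)+\varphi(y)+T_e$ is included in both $B+\varphi(x)$ and
$B+\varphi(y)$.
\medskip

\noindent (2)\quad First we show that a large overlap always comes from a
single edge.

\begin{claim}
\label{oneedge}
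If $z\neq 0$ and $|B\cap(B+z)|\geq\kH$, then $z\in B_e-B_e$ for some edge
$e$.
\end{claim}

\begin{proof}[Proof of the Claim]
There are at least $\kH$ different representations
\[z=(a+\nu)-(a'+\nu'),\quad\mbox{ where } a\in A_e,\ \nu\in T_e,\ a'\in
  A_{e'},\ \nu'\in T_{e'}\]
for some edges $e,e'$, which are determined by $\nu,\nu'$. In each of them
$\nu-\nu'$ is the $T$--part of $z$. If this part is $0$, then $\nu=\nu'$ and
so $e=e'$. Otherwise, by $(\odot)$, two of the representations use the same
pair $(\nu,\nu')$, say
\[(a+\nu)-(a'+\nu')=(b+\nu)-(b'+\nu')\]
with $a,b\in A_e$, $a',b'\in A_{e'}$ and $(a,a')\neq(b,b')$. Then
$a-b=a'-b'\neq 0$. The support of this element is both $A_e$ and $A_{e'}$,
so again $e=e'$.
\end{proof}

Let $X$ be as in (2). After a translation we may assume $0\in X$, so that
$X\subseteq X-X\subseteq B-B$. Claim \ref{oneedge} applies to all non-zero
members of $X-X$. Also, the support of a member of $B-B$ has at most two
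points in $A$ and at most two points in $T$.

Let $X_1$ consist of the members of $X$ with non-zero $T$--part. Suppose
$z,z'\in X_1$, $z\in B_e-B_e$ and $z'\in B_{e'}-B_{e'}$. If $e\neq e'$, then
the support of $z-z'$ has four points in $T$, which is impossible. Thus
$X_1\subseteq B_e-B_e$ for a single edge $e$, and $X_1$ is countable.

Each member of $X_0=X\setminus(X_1\cup\{0\})$ is a difference of two
distinct points of $A$. Fix one member $a_0-b_0\in X_0$. If $a-b\in X_0$,
then $\{a,b\}$ meets $\{a_0,b_0\}$, since otherwise the support of
$(a-b)-(a_0-b_0)$ would have four points in $A$. Therefore
\[X_0\subseteq (A-a_0)\cup(A-b_0)\cup(a_0-A)\cup(b_0-A).\]
It follows that for some $c\in\bbH$ and $s\in\{1,-1\}$ the set
\[Y=\{x\in\baire: c+s\varphi(x)\in X\}\]
has cardinality $|X|$. It is closed if $X$ is. For distinct $x,y\in Y$ we
have $0\neq\varphi(x)-\varphi(y)\in X-X$, so $\varphi(x)-\varphi(y)\in
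B_e-B_e$ for some edge $e$. Comparing supports we get $e=\{x,y\}$. Hence $Y$
is a clique.
\end{proof}

\section{A graph without perfect cliques}
The following data are fixed for this section and the next one.

\begin{hypothesis}
\label{hyp}
\begin{enumerate}
\item $\lambda$ is an uncountable cardinal and $(\bt,\bd)$ is a marking of
  $\lambda$. By an {\em embedding\/} we mean a one-to-one function $g$ from
  a finite subset of $\lambda$ into $\lambda$ such that
  \[\bt(g[w])=\bt(w)\quad\mbox{ and }\quad\bd(g[w])=g(\bd(w))\qquad
    \mbox{whenever }\emptyset\neq w\subseteq\dom(g).\]
\item Every finite subset of $\lambda$ is the domain of an embedding into
  $\omega$.
\item $\langle f_n:n<\omega\rangle$ lists all embeddings whose domain and
  range are included in $\omega$, each of them infinitely many times.
\end{enumerate}
\end{hypothesis}

Restrictions, inverses and compositions of embeddings are embeddings. Demand
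(2) can always be arranged. Indeed, $\bt$ has countable range, so the finite
subsets of $\lambda$ fall into countably many isomorphism types. The union
of a set of representatives is countably infinite, and after permuting
$\lambda$ we may take it to be $\omega$.

Think of $x\in\baire$ as a point moving in $\omega$, with position $x(n)$ at
time $n$. We join two points if from some time on they are apart, and at
each step they either both rest or both follow $f_n$.

\begin{definition}
\label{graph}
For $m<\omega$, let $E_m$ consist of all $(x,y)\in\baire\times\baire$ such
that $x(m)\neq y(m)$ and, for every $n\geq m$,
\begin{enumerate}
\item[either] $x(n+1)=x(n)$ and $y(n+1)=y(n)$,
\item[or] $x(n+1)=f_n(x(n))$ and $y(n+1)=f_n(y(n))$ (both being defined).
\end{enumerate}
Let $E=\bigcup\limits_{m<\omega}E_m$.
\end{definition}

\begin{observation}
\label{obs}
\begin{enumerate}
\item The sets $E_m$ are closed graphs, $E_m\subseteq E_{m+1}$, and $E$ is a
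  $\sigma$--compact graph.
\item If $K$ is a finite clique of $E_m$, $|K|\geq 2$ and $n\geq m$, then
  $x(m)\mapsto x(n)$ (for $x\in K$) is an embedding.
\end{enumerate}
\end{observation}

\begin{proof}
(1)\quad The inclusion holds because each $f_n$ is one-to-one. The members
of $E_m$ with prescribed $x\rest(m+1)$ and $y\rest(m+1)$ are the branches of
a finitely branching tree, so they form a compact set.
\smallskip

\noindent (2)\quad Consider one step, from $n$ to $n+1$. If some $x\in K$
has $x(n+1)\neq x(n)$, then the second alternative of Definition \ref{graph}
holds for $(x,y)$ for all $y\in K\setminus\{x\}$. So the step is a
restriction either of $f_n$ or of the identity.
\end{proof}

\begin{lemma}
\label{noperf}
The graph $E$ has no perfect clique. This remains true in every forcing
extension, with $E$ defined there from the same sequence $\langle
f_n:n<\omega\rangle$.
\end{lemma}

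\begin{proof}
We will use only $(\circledast)$ and the fact that the $f_n$ are embeddings,
and both persist to extensions. Suppose that $P$ is a perfect clique. By
``open'' we mean non-empty and relatively open in $P$. Every open set has
two disjoint open subsets, and their product is covered by the closed sets
$E_m$. So the Baire category theorem gives:
\begin{enumerate}
\item[$(\boxdot)$] every open $U$ has open subsets $V,V'$ such that $V\times
  V'\subseteq E_m$ for all sufficiently large $m$.
\end{enumerate}
Call $(m,U_0,\ldots,U_{\ell-1})$ a {\em system\/} if $\ell\geq 2$, the sets
$U_i$ are open, $U_i\times U_j\subseteq E_m$ for $i\neq j$, and $x\mapsto
x(m)$ is constant on each $U_i$, say with value $a_i$. The $a_i$ are then
pairwise distinct. By $(\boxdot)$, systems exist. Choose one for which
$\bt(w)$ is least, where $w=\{a_0,\ldots,a_{\ell-1}\}$, and index it so that
$\bd(w)=a_0$.

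By $(\boxdot)$ there are $n\geq m$ and open sets $V_0,V_\ell\subseteq U_0$
with $V_0\times V_\ell\subseteq E_n$. Let $V_i=U_i$ for $0<i<\ell$.
Shrinking these sets, we may assume that $x\mapsto x(n)$ has a constant
value $b_i$ on $V_i$, for each $i\leq\ell$. Then $(n,V_0,\ldots,V_\ell)$ is
a system. Pick $x_i\in V_i$. Both $\{x_0,x_1,\ldots,x_{\ell-1}\}$ and
$\{x_\ell,x_1,\ldots,x_{\ell-1}\}$ are cliques of $E_m$ which at time $m$
occupy the positions $a_0,a_1,\ldots,a_{\ell-1}$, in this order. By
Observation \ref{obs}(2), the sets
\[v=\{b_0,b_1,\ldots,b_{\ell-1}\}\quad\mbox{ and }\quad
  v'=\{b_\ell,b_1,\ldots,b_{\ell-1}\}\]
satisfy $\bt(v)=\bt(v')=\bt(w)$, $\bd(v)=b_0$ and $\bd(v')=b_\ell$. Hence
they are twins, and $(\circledast)$ gives $\bt(\{b_0,\ldots,b_\ell\})<
\bt(w)$. This contradicts the choice of the system.
\end{proof}

\section{Forcing a large clique}
A condition describes the motion of finitely many points up to a finite
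time. The only demand is that their last positions form a copy of their
index set.

\begin{definition}
\label{forcing}
{\bf (A)}\quad $\bbP$ consists of all sequences $p=\langle p_\ell:\ell\leq
n^p\rangle$, where $n^p<\omega$, the $p_\ell$ are functions from one finite
set $u^p\subseteq\lambda$ into $\omega$, and $p_{n^p}$ is an embedding.
\smallskip

\noindent {\bf (B)}\quad $p\leq q$ means that $u^p\subseteq u^q$, $n^p\leq
n^q$, and
\begin{itemize}
\item $q_\ell\rest u^p=p_\ell$ for $\ell\leq n^p$,
\item if $n^p\leq\ell<n^q$, then $q_{\ell+1}\rest u^p$ is either
  $q_\ell\rest u^p$ or $f_\ell\circ(q_\ell\rest u^p)$.
\end{itemize}
\end{definition}

Clearly $\bbP$ is a partial order of cardinality $\lambda$.

\begin{lemma}
\label{clique}
$\bbP$ forces that $E$ has a clique of cardinality $\lambda$.
\end{lemma}

\begin{proof}
We check that for $\gamma<\lambda$ and $m<\omega$ the conditions $q$ with
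$\gamma\in u^q$ and $n^q>m$ are dense. Let $p\in\bbP$ and $n=n^p$. Take an
embedding $g:u^p\cup\{\gamma\}\longrightarrow\omega$ and $i\geq\max(m,n)$
such that $f_i=g\circ p_n^{-1}$. Prolong $p$ by repeating $p_n$ up to time
$i$ and putting $g\rest u^p$ at time $i+1$. If $\gamma\notin u^p$, give
$\gamma$ the value $g(\gamma)$ at all times. The result is a condition as
required, stronger than $p$.

Thus a generic filter $G$ defines $\eta_\alpha\in\baire$ (for
$\alpha<\lambda$) by $\eta_\alpha(\ell)=p_\ell(\alpha)$, where $p\in G$,
$\alpha\in u^p$ and $\ell\leq n^p$. If $p\in G$ and $\alpha,\beta\in u^p$
are distinct, then $(\eta_\alpha,\eta_\beta)\in E_{n^p}$ by the definition
of the order. In particular $\eta_\alpha\neq\eta_\beta$.
\end{proof}

\begin{lemma}
\label{knaster}
Every uncountable subset of $\bbP$ has an uncountable subset consisting of
pairwise compatible conditions, that is, $\bbP$ is Knaster.
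\end{lemma}

\begin{proof}
By the $\Delta$--system lemma and counting, it is enough to find a common
extension of conditions $p,p'$, with $u=u^p$ and $u'=u^{p'}$, such that
\begin{itemize}
\item $n^p=n^{p'}=n$ and $\rng(p_n)=\rng(p'_n)$, and
\item $p_\ell$ and $p'_\ell$ agree on $u\cap u'$ for all $\ell\leq n$.
\end{itemize}
Take an embedding $g:u\cup u'\longrightarrow\omega$ and put $h=g\circ
p_n^{-1}\circ p'_n$. Then $h$ is an embedding of $u'$ into $\omega$, and it
agrees with $g$ on $u\cap u'$. Choose $j>i\geq n$ such that $f_i=g\circ
p_n^{-1}$ and $f_j=g\circ h^{-1}$. Define a condition $q$, with $u^q=u\cup
u'$ and $n^q=j+1$, by
\[q_\ell=\begin{cases}
p_\ell\cup p'_\ell&\mbox{ if }\ell\leq n,\\
p_n\cup p'_n&\mbox{ if }n<\ell\leq i,\\
(g\rest u)\cup h&\mbox{ if }i<\ell\leq j,\\
g&\mbox{ if }\ell=j+1.
\end{cases}\]
In the step from $i$ to $i+1$ all points follow $f_i$. In the step from $j$
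to $j+1$ the points indexed by $u$ rest, and those indexed by $u'$ follow
$f_j$. In the other steps after time $n$ all points rest. Hence $q\geq p$
and $q\geq p'$.
\end{proof}

We can now put the two parts together.

\begin{theorem}
\label{main}
Assume that $\lambda$ is an uncountable cardinal, and either ${\rm
  NPr}^\vare(\lambda)$ holds for some $\vare<\omega_1$, or
$\lambda<\aleph_{\omega_1}$. Then there is a Knaster (hence ccc) forcing
notion $\bbP$ of cardinality $\lambda$ which forces that every perfect
Abelian Polish group $\bbH$ has a $\sigma$--compact subset $B$ such that
\begin{enumerate}
\item for some $X\subseteq\bbH$ of cardinality $\lambda$, the set
  $(B+x)\cap(B+y)$ is infinite for all $x,y\in X$, but
\item no perfect set $P\subseteq\bbH$ satisfies $P\times P\subseteq
  \stnd_{\kH}(B)$.
\end{enumerate}
In particular, for every $k$ with $\kH\leq k<\omega$, the $\Sigma^0_2$ set
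$B$ has $\lambda$ pairwise $k$--overlapping translations and no perfect set
of them.
\end{theorem}

\begin{proof}
By Lemma \ref{getmark} or Proposition \ref{alephs}, $\lambda$ has a marking.
Let $E$ and $\bbP$ be as in Definitions \ref{graph} and \ref{forcing}. By
Lemma \ref{knaster}, $\bbP$ is Knaster. In the extension, $E$ is a
$\sigma$--compact graph with a clique $Y$ of size $\lambda$ (Lemma
\ref{clique}) and with no perfect clique (Lemma \ref{noperf}). Apply Theorem
\ref{coding} there, to get $B$ and $\varphi$. Then $X=\varphi[Y]$ witnesses
(1). A perfect set $P$ as in (2) would yield an uncountable closed clique of
$E$, and such a clique includes a perfect one.
\end{proof}

\section{Conclusions and Questions}
It remains to recover the assertion about $\lambda^+$ and the continuum. Let
$\bbC_\mu$ be the forcing with finite partial functions from $\mu$ to $2$.
The argument is the standard one for Cohen extensions (compare \cite[Fact
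1.16]{Sh522} and \cite[Conclusion 7.1]{RoSh3}).

\begin{conclusion}
\label{cohen}
Let $\lambda$ and $\bbP$ be as in Theorem \ref{main} and its proof, and
assume $\lambda=\lambda^{\aleph_0}\leq\mu=\mu^{\aleph_0}$. Then the ccc
forcing notion $\bbP\times\bbC_\mu$ forces that $2^{\aleph_0}=\mu$ and that
every perfect Abelian Polish group $\bbH$ has a $\sigma$--compact subset $B$
satisfying \ref{main}(1), \ref{main}(2) and
\begin{enumerate}
\item[(3)] no set $X\subseteq\bbH$ of cardinality $\lambda^+$ satisfies
  $X\times X\subseteq\stnd_{\kH}(B)$.
\end{enumerate}
\end{conclusion}

\begin{proof}
The product is Knaster, and counting names shows that the continuum is
$\lambda$ in $\bV^\bbP$ and $\mu$ in $\bV^{\bbP\times\bbC_\mu}$. In the
latter model $E$ still has a clique of size $\lambda$ and no perfect clique.
By Theorem \ref{coding}, applied in that model, it suffices to show that $E$
has no clique of size $\lambda^+$ there. We may assume $\mu>\lambda$.

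Work in $\bV^\bbP$, where $\lambda^{\aleph_0}=2^{\aleph_0}=\lambda$. Suppose
that $r\in\bbC_\mu$ forces $(\name{x}_\xi,\name{x}_\zeta)\in E$ for all
$\xi<\zeta<\lambda^+$. Each $\name{x}_\xi$ is the value of a Borel function
$F_\xi$ at the restriction of the generic function to a countable set
$A_\xi\subseteq\mu$. We may assume that $A_\xi$ includes $\dom(r)$ and the
interval $[\omega\cdot\xi,\omega\cdot\xi+\omega)$. Since
$\lambda^{\aleph_0}=\lambda$, some $\lambda^+$ of the sets $A_\xi$ form a
$\Delta$--system, with root $R\supseteq\dom(r)$. For all but countably many
of them $A_\xi\setminus R$ is infinite. Enumerating $A_\xi\setminus R$ in
type $\omega$, we regard $F_\xi$ as a function on ${}^R2\times\can$. There
are only $\lambda$ Borel functions on this space, so two of these $F_\xi$
are the same function $F$. By the choice of $r$, the Borel set
\[\big\{(z,c,c'):\big(F(z,c),F(z,c')\big)\in E\big\}\]
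is comeager in $\{z\in{}^R2:r\subseteq z\}\times\can\times\can$. By the
Kuratowski--Ulam theorem, its section at some $z$ is comeager. Theorem
\ref{myc} now gives a Cantor set $Q\subseteq\can$ such that
$(F(z,c),F(z,c'))\in E$ for all distinct $c,c'\in Q$. As $E$ is irreflexive,
$\{F(z,c):c\in Q\}$ is an uncountable analytic clique. It includes a perfect
set, contrary to Lemma \ref{noperf}.
\end{proof}

The number $\kH$ cannot be lowered. If a Borel set $B$ has uncountably many
pairwise $1$--overlapping translations, then it is uncountable, so it
includes a Cantor set $P$. As noted in \cite{RoSh3}, $x+y\in(B+x)\cap(B+y)$
for $x,y\in P$. If $\kH=3$, then the open subgroup $\{a:2a=0\}$ has
countable index and we may take $P$ inside one of its cosets. For distinct
$x,y\in P$, the point $2x=2y$ is then a second member of the intersection.

For the Cantor group, the next statement is the main result of \cite{RoSh4}.

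\begin{conclusion}
\label{uncountable}
Theorem \ref{main} remains true if ``infinite'' is replaced by
``uncountable'' in (1), and $\kH$ is replaced by $2\kH-1$ in (2) and in the
last sentence.
\end{conclusion}

\begin{proof}
In the proof of Theorem \ref{coding}, let the index $i$ range over $\can$
instead of $\omega$. Then $B$ is still $\sigma$--compact and each $T_e$ is
uncountable. Countability of $T_e$ was used only to see that $X_1$ is
countable. Suppose that $z=(a+\nu)-(a'+\nu')$, as in Claim \ref{oneedge},
has non-zero $T$--part. By $(\odot)$ there are at most $\kH-1$ choices of
$(\nu,\nu')$. For each of them there are at most two choices of $a$, and $a$
determines $a'$. So $|B\cap(B+z)|\leq 2\kH-2$. Consequently, if $0\in X$ and
$X\times X\subseteq\stnd_{2\kH-1}(B)$, then $X_1=\emptyset$. The rest of the
argument is unchanged.
\end{proof}

The group entered the proof only through Theorem \ref{coding}. Thus two of
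the directions proposed in \cite{RoSh3} lead to questions in which no
forcing is involved.

\begin{problem}
Which non-Abelian perfect Polish groups satisfy Theorem \ref{coding} for
left translations, with some finite number in place of $\kH$?
\end{problem}

\begin{problem}
Given a $\sigma$--compact graph $E$ with no perfect clique, is there a Borel
set $B\subseteq\bbH$ which has no perfect set of pairwise {\em disjoint\/}
translations, but has $|Y|$ such translations for every clique $Y$ of $E$?
\end{problem}

\end{document}
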